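# On linesearch-free proximal gradient methods and the limits of convergence in convex simple bilevel optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latafat, Themelis, Villa and Patrinos proved that proximal gradient iterations with a linesearch approach the solution set of a convex simple bilevel problem. They assume locally Lipschitz gradients, a lower bounded upper level cost, and a bounded solution set. We give an explicit stepsize rule that needs only the last hypothesis. It uses no linesearch, requires no differentiability, adapts to local Hölder smoothness, and yields simultaneous rates for both costs. We then show that no algorithm can remove the remaining hypothesis or strengthen the conclusion to convergence of the iterates. For every first-order or proximal method there is a smooth problem in $\mathbb R^3$ with compact solution set on which the iterates do not converge to a solution. There is also a solvable problem on which they do not even approach the solution set. For randomized methods, the success probability can be made arbitrarily small.

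## 1 Introduction

A simple bilevel program uses a second criterion to select among the minimizers of a cost. We consider the convex composite form

$$
\operatorname*{minimize}_{x\in\mathbb R^n}\ \varphi^{(1)}(x):=f^{(1)}(x)+g^{(1)}(x)\quad\text{subject to}\quad x\in\operatorname{argmin}\varphi^{(2)},\qquad \varphi^{(2)}:=f^{(2)}+g^{(2)}. \tag{1.1}
$$

The functions $f^{(i)}$ are accessed through (sub)gradients, and the $g^{(i)}$ through proximal mappings. The solution set is denoted by $\mathcal X_\star$ and the optimal value by $\varphi_\star$.

*Diagonal* methods merge the two levels with a vanishing weight $\sigma_k$. Setting $f_k:=\sigma_kf^{(1)}+f^{(2)}$ and $g_k:=\sigma_kg^{(1)}+g^{(2)}$, their proximal gradient version is

$$
x_{k+1}=\operatorname{prox}_{\alpha_{k+1}g_{k+1}}\bigl(x_k-\alpha_{k+1}\nabla f_{k+1}(x_k)\bigr). \tag{1.2}
$$

Cabot [5] analyzed the proximal point case and Solodov [19] the projected gradient case, both under the *slow control* condition

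$$
\sigma_k\searrow0,\qquad \textstyle\sum_k\sigma_k=\infty. \tag{1.3}
$$

The closest work to ours is that of Latafat, Themelis, Villa and Patrinos [12], who treat the full splitting (1.2). Their method adaBiM combines an adaptive trial stepsize with backtracking. They prove $\operatorname{dist}(x_k,\mathcal X_\star)\to0$ under (1.3) and $\sigma_{k+1}\ge\frac34\sigma_k$, provided that the gradients are locally Lipschitz, $\varphi^{(1)}$ is bounded below on $\operatorname{dom}\varphi^{(2)}$, and $\mathcal X_\star$ is nonempty and bounded. They leave open upper level rates and the Hölder case.

Later work has concentrated on globally Lipschitz gradients. For $\sigma_k=k^{-\beta}$ with $\beta\in(0,1)$, Shtern and Taiwo [18] obtain the rates $O(k^{\beta-1})$ and $O(k^{-\beta})$ for the upper and lower level. Accelerated versions appear in [4, 14, 18]. Boţ, Chenchene, Csetnek and Hulett [4] prove convergence of the whole sequence under Hölderian growth or the summability condition of Attouch and Czarnecki [1]. Nonsmooth costs have been handled by separate subgradient schemes under boundedness assumptions [9, 10].

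Several negative results are also known. Zhang, Chen, Xu and Zhang [20] show that zero-respecting methods cannot approximate $\varphi_\star$ within a prescribed number of steps, using an instance that depends on that number. Giang-Tran, Ho-Nguyen, Kılınç-Karzan and Shen [6] exhibit sequences that satisfy the usual cost estimates and stay away from an unbounded $\mathcal X_\star$. Bolte and Pauwels [3] construct smooth convex problems on which particular methods and central paths fail to converge.

These results leave room for the statement one would most like to have, which holds in single-level minimization: *some method converges to a solution of every solvable smooth convex problem.*

### 1.1 Contributions

Our first result, Theorem 2.2, covers every problem and every schedule $(\sigma_k)$ allowed in [12], with a stepsize given in closed form. It removes the linesearch, the lower bound on $\varphi^{(1)}$, and the restriction on $\sigma_{k+1}/\sigma_k$. It also applies to every local Hölder exponent $\nu\in[0,1]$, where $\nu=0$ is no assumption at all. For $\nu=1$ it gives the exponents of the nonaccelerated rates of [18] in little-$o$ form, without global smoothness.

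Our second result, Theorem 2.4, disproves the statement in italics for all methods, including randomized ones. Even with globally Lipschitz gradients in $\mathbb R^3$:

- $\operatorname{dist}(x_k,\mathcal X_\star)\to0$ cannot be upgraded to convergence of the iterates;
- boundedness of $\mathcal X_\star$ cannot be dropped;
- neither $\operatorname{dist}(x_k,\mathcal X_\star)$ nor $|\varphi^{(1)}(x_k)-\varphi_\star|$ admits a rate, even with a problem-dependent constant.

To our knowledge, the first two are the first impossibility results of their kind for (1.1). The third is an asymptotic, fixed-dimension counterpart of the hardness result in [20], valid beyond zero-respecting methods.

### 1.2 Organization

Section 2 states the algorithm and both theorems. Section 3 derives a quasi-descent inequality and a convergence recipe. Section 4 constructs the hard instances. The Appendix uses these tools to prove the two theorems.

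### 1.3 Preliminaries

We write $[a]_+:=\max\{a,0\}$, and $a/0:=\infty$ for $a>0$. For a proper lower semicontinuous (lsc) convex function $h$, $\operatorname{prox}_h(x)$ is the minimizer of $h+\frac12\|\cdot-x\|^2$. The minimum value, as a function of $x$, is the *Moreau envelope* of $h$. It is convex, it has the same minimizers and minimum as $h$, and its gradient $x-\operatorname{prox}_h(x)$ is 1-Lipschitz [2].

## 2 Problem setup and main results

**Assumption 2.1** (basic requirements). In problem (1.1):

1. $f^{(1)},f^{(2)}:\mathbb R^n\to\mathbb R$ are convex;
2. $g^{(1)},g^{(2)}:\mathbb R^n\to\mathbb R\cup\{\infty\}$ are proper, lsc and convex;
3. $\mathcal X_\star$ is nonempty and bounded, and $\varphi_\star$ is finite.

The symbol $\nabla f^{(i)}$ denotes an arbitrary fixed selection of $\partial f^{(i)}$, and $\nabla f_k:=\sigma_k\nabla f^{(1)}+\nabla f^{(2)}$. We call $\nu\in[0,1]$ a *Hölder exponent* of the problem if every bounded set admits a constant $L$ such that

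$$
\|\nabla f^{(i)}(x)-\nabla f^{(i)}(x')\|\le L\|x-x'\|^\nu,\qquad i=1,2,
$$

for all $x\ne x'$ in that set. Subgradients of real-valued convex functions are bounded on bounded sets, so $\nu=0$ always qualifies. As in [12], we take the proximal mapping of $g_k$ to be available.

### 2.1 A universal method: uniBiM

> **Algorithm I** (**uni**versal **Bi**level **M**ethod).
>
> **Require:** $x_{-1}\in\mathbb R^n$, $0<\alpha_0\le\alpha_{\max}$, and positive nonincreasing sequences $(\sigma_k)$, $(\varepsilon_k)$ with $\sigma_k\to0$ and $\sum_k\varepsilon_k<\infty$.
>
> **Initialize:** $\lambda_0=\rho_0=1$ and $x_0=\operatorname{prox}_{\alpha_0g_0}(x_{-1}-\alpha_0\nabla f_0(x_{-1}))$.
>
> **Repeat for** $k=0,1,\dots$
>
> 1. Set $\lambda_{k+1}=\sigma_{k+1}/\sigma_k$, $d_k=\|x_k-x_{k-1}\|$, $y_k=\nabla f_k(x_k)-\nabla f_k(x_{k-1})$, and
> $$C_k=\alpha_k^2\|y_k\|^2-\alpha_k\langle y_k,x_k-x_{k-1}\rangle.$$
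> 2. Set
> $$\alpha_{k+1}=\min\left\{\frac{\alpha_k}{\lambda_{k+1}}\sqrt{\lambda_k\bigl(\tfrac54+\rho_k\bigr)},\ \ \frac{\alpha_k}{\lambda_{k+1}}\sqrt{\frac{d_k^2+\varepsilon_k}{10[C_k]_+}},\ \ \frac{\alpha_{\max}\,\sigma_k^{1/4}}{(1+\|\nabla f^{(2)}(x_k)\|)\sqrt{1-\lambda_{k+1}}},\ \ \alpha_{\max}\right\}. \tag{2.1}$$
> 3. Set $\rho_{k+1}=\lambda_{k+1}\alpha_{k+1}/\alpha_k$ and compute $x_{k+1}$ by (1.2).

An iteration uses one new (sub)gradient of each $f^{(i)}$, one proximal step, and no function values.

The first two terms of (2.1) are modeled on the rules of Malitsky and Mishchenko [13] and of [11, 12]. The slack $\varepsilon_k$ is inspired by Nesterov's universal methods [16]; see [17] for a slack-free single-level analysis when $\nu>0$. The third term replaces the linesearch: it makes the errors caused by changing $\sigma_k$ summable.

To state the result, let

$$
\gamma_k:=\sigma_k\alpha_k,\qquad w_k:=\gamma_k\bigl(1+\tfrac23\rho_k-\tfrac23\rho_{k+1}^2\bigr),\qquad \bar x_{m,K}:=\frac{\sum_{k=m}^Kw_kx_{k-1}}{\sum_{k=m}^Kw_k}.
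$$

The weights are positive by (3.2) below. We also need the penalty gap

$$
\mu(\kappa):=\varphi_\star-\inf\bigl\{\varphi^{(1)}+\kappa(\varphi^{(2)}-\min\varphi^{(2)})\bigr\}\in[0,\infty],\qquad\kappa>0.
$$

**Theorem 2.2** (convergence of uniBiM). *Under Assumption 2.1, the iterates of Algorithm I are bounded. Let $\nu\in[0,1]$ be a Hölder exponent, set $s_k:=\sigma_k\varepsilon_k^{(1-\nu)/2}$, and suppose that $\sum_ks_k=\infty$. Then:*

*(i) $\operatorname{dist}(x_k,\mathcal X_\star)\to0$.*

*(ii) If $K\ge m\to\infty$ and $S_{m,K}:=\sum_{k=m}^Ks_k$ stays bounded away from zero, then*

$$
[\varphi^{(1)}(\bar x_{m,K})-\varphi_\star]_+=o(1/S_{m,K}),\qquad \varphi^{(2)}(\bar x_{m,K})-\min\varphi^{(2)}=o(\sigma_{m-1}).
$$

*(iii) If $\sum_{k\ge k_0}\sigma_k\,\mu\bigl(\frac1{28\sigma_k}\bigr)<\infty$ for some $k_0$, then $(x_k)$ converges to a solution.*

For $\nu=1$, the condition $\sum_k s_k=\infty$ is exactly slow control. The hypothesis in (iii) is of Attouch–Czarnecki type [1, 4]. Substituting polynomial schedules gives the following.

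**Corollary 2.3.** *Under Assumption 2.1, take $\sigma_k=(k+1)^{-\beta}$ with $\beta>0$, and $\varepsilon_k=1/((k+2)\log^2(k+2))$. If $\beta\le\frac{1+\nu}2$, then $\operatorname{dist}(x_k,\mathcal X_\star)\to0$. In particular, $\beta=\frac12$ works for every problem satisfying Assumption 2.1. If $\beta<\frac{1+\nu}2$, then $\bar x_K:=\bar x_{\lceil K/2\rceil,K}$ satisfies*

$$
[\varphi^{(1)}(\bar x_K)-\varphi_\star]_+=o\bigl(K^{\beta-\frac{1+\nu}2}\log^{1-\nu}K\bigr),\qquad \varphi^{(2)}(\bar x_K)-\min\varphi^{(2)}=o(K^{-\beta}).
$$

These asymptotic cost estimates take the place of the residual bounds in [12], which we do not reprove for Algorithm I. Under global smoothness, accelerated and bisection methods [14, 18, 20] have faster rates.

### 2.2 What no method can achieve

Write points of $\mathbb R^3$ as $(u,v,t)$, and fix

$$
f^{(1)}(u,v,t)=\tfrac12[v+2]_+^2,\qquad g^{(1)}=g^{(2)}=0. \tag{2.2}
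$$

Let $\mathcal F$ be the class of convex functions on $\mathbb R^3$ with 1-Lipschitz gradient and attained minimum $0$. A method knows (2.2) and knows that $f^{(2)}\in\mathcal F$. It may submit *queries* $(x,\alpha,\sigma)\in\mathbb R^3\times\mathbb R_+\times\mathbb R_+$, each of which returns

$$
\bigl(y,\ f^{(2)}(y),\ \nabla f^{(2)}(y)\bigr),\qquad y=\operatorname{prox}_{\alpha(\sigma f^{(1)}+f^{(2)})}(x).
$$

The choice $\alpha=0$ is the usual first-order oracle, while $\alpha>0$ gives the implicit steps of [5].

A *method* chooses its $k$th query as a measurable function of a random seed and the first $k-1$ answers. Its $k$th output $z_k\in\mathbb R^3$ is a measurable function of the seed and the first $k$ answers. Memory and computation are unrestricted.

**Theorem 2.4** (impossibility). *Fix a method, a number $p\in(0,1]$, and a positive sequence $r_k\to0$. Each of the following holds for some $f^{(2)}\in\mathcal F$.*

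*(i) $\mathcal X_\star$ is a compact segment, and*
$$\mathbb P\bigl(z_k\text{ converges to a point of }\mathcal X_\star\bigr)<p.$$

*(ii) $\mathcal X_\star$ is a half-line, and*
$$\mathbb P\bigl(\operatorname{dist}(z_k,\mathcal X_\star)\to0\ \text{ or }\ \varphi^{(1)}(z_k)\to\varphi_\star\bigr)<p.$$

*(iii) $\mathcal X_\star$ is a singleton, and*
$$\mathbb P\bigl(\operatorname{dist}(z_k,\mathcal X_\star)=O(r_k)\ \text{ or }\ |\varphi^{(1)}(z_k)-\varphi_\star|=O(r_k)\bigr)<p.$$

For a deterministic method, the three events simply do not occur. The instances in (i) satisfy all hypotheses of [12]. Thus, for every admissible schedule, there is a smooth problem on which the iterates of adaBiM have several cluster points. The same is true of Algorithm I and of the methods in [5, 19].

Part (i) shows that some extra hypothesis is needed in Theorem 2.2(iii). Part (iii) explains why the upper level rate in Theorem 2.2(ii) is one-sided.

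## 3 Convergence analysis

Throughout this section, Assumption 2.1 holds and the iterates are those of Algorithm I. The proofs use only that $\alpha_{k+1}$ is positive and at most the right-hand side of (2.1).

### Notational conventions

Following [12], we work with penalized costs. Set

$$
H:=\varphi^{(1)}-\varphi_\star,\qquad F:=\varphi^{(2)}-\min\varphi^{(2)}\ge0,\qquad P_k:=H+F/\sigma_k,
$$

so that $\mu(\kappa)=-\inf(H+\kappa F)$. Both $H$ and $F$ are finite at $x_k$ for $k\ge0$. For $k\ge1$, let

$$
\theta_k:=\tfrac23\rho_k^2,\qquad A_k:=\gamma_k(1+\tfrac23\rho_k),\qquad \kappa_k:=\frac1{14\sigma_{k-1}},\qquad Q_k:=(H+\kappa_kF)(x_{k-1}).
$$

Since $\rho_{k+1}=\gamma_{k+1}/\gamma_k$,

$$
A_{k+1}=\gamma_{k+1}+\theta_{k+1}\gamma_k,\qquad w_k=A_k-\theta_{k+1}\gamma_k. \tag{3.1}
$$

The first term of (2.1) gives $\rho_{k+1}^2\le\lambda_k(\frac54+\rho_k)$. As $\lambda_k\le1$, induction shows $\rho_k\le2$, and

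$$
\tfrac16\gamma_k\le A_k-\theta_{k+1}\gamma_k/\lambda_k\le w_k\le A_k\le\tfrac73\gamma_k. \tag{3.2}
$$

### 3.1 A quasi-descent inequality

The first lemma replaces lower boundedness of $\varphi^{(1)}$. It is a standard compactness argument, in the spirit of [5]. Its second assertion is the strong duality property studied in [6].

**Lemma 3.1.** *For every $\eta>0$ there is $c_\eta>0$ such that, for all large $\kappa$,*

$$
H+\kappa F\ge c_\eta\quad\text{on }\{x:\operatorname{dist}(x,\mathcal X_\star)\ge\eta\}.
$$

*Moreover, $\mu(\kappa)\to0$ as $\kappa\to\infty$.*

*Proof.* The lsc functions $H+\kappa F$ increase to the lsc function $H_\infty$ that equals $H$ on $\{F=0\}$ and $\infty$ elsewhere. This limit is nonnegative and vanishes exactly on $\mathcal X_\star$.

Let $M$ be compact and $c<\min_MH_\infty$. The compact sets $M\cap\{H+\kappa F\le c\}$ decrease and have empty intersection, so they are empty for large $\kappa$.

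Taking $M=\{\operatorname{dist}(\cdot,\mathcal X_\star)=\eta\}$ gives the first bound on $M$. If $\operatorname{dist}(x,\mathcal X_\star)>\eta$, a segment from $x$ to a solution meets $M$. Since $H+\kappa F$ is convex and vanishes at that solution, the bound extends to $x$.

Taking $M=\{\operatorname{dist}(\cdot,\mathcal X_\star)\le1\}$ and arbitrary $c<0$, and using the first assertion outside $M$, gives $\mu(\kappa)\to0$. ∎

**Lemma 3.2** (quasi-descent). *For $k\ge1$ and $z\in\mathcal X_\star$, let*

$$
\mathcal L_k(z):=\tfrac12\|x_k-z\|^2+W_k,\qquad W_k:=\tfrac1{10}d_k^2+A_kP_{k-1}(x_{k-1}).
$$

*There is a summable sequence $e_k\ge0$, independent of $z$, such that*

$$
\mathcal L_{k+1}(z)\le\mathcal L_k(z)-\tfrac1{30}d_k^2-w_kQ_k+e_k. \tag{3.3}
$$

*Proof.* Obtain $\hat H$ and $\hat F$ from $H$ and $F$ by replacing each $f^{(i)}$ with its linearization at $x_k$. These are convex minorants that are exact at $x_k$. The point $x_{k+1}$ minimizes the 1-strongly convex function $\alpha_{k+1}(\sigma_{k+1}\hat H+\hat F)+\frac12\|\cdot-x_k\|^2$. Since $\hat H(z),\hat F(z)\le0$,

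$$
\alpha_{k+1}(\sigma_{k+1}\hat H+\hat F)(x_{k+1})+\tfrac12d_{k+1}^2+\tfrac12\|x_{k+1}-z\|^2\le\tfrac12\|x_k-z\|^2. \tag{3.4}
$$

With $\tau:=\alpha_{k+1}(1-\lambda_{k+1})\ge0$, we have

$$
\alpha_{k+1}(\sigma_{k+1}\hat H+\hat F)=\rho_{k+1}\alpha_k(\sigma_k\hat H+\hat F)+\tau\hat F.
$$

We bound the two terms from below at $x_{k+1}$.

*First term.* This part follows the argument of [11, 13]. Optimality of the previous proximal step shows that $q:=x_{k-1}-x_k+\alpha_ky_k$ belongs to $\alpha_k(\nabla f_k(x_k)+\partial g_k(x_k))$. Hence, for all $x$,

$$
\gamma_kP_k(x)\ge\alpha_k(\sigma_k\hat H+\hat F)(x)\ge\gamma_kP_k(x_k)+\langle q,x-x_k\rangle. \tag{3.5}
$$

Taking $x=x_{k-1}$ gives

$$
\|q\|^2=\langle q,x_{k-1}-x_k\rangle+C_k\le\gamma_k\bigl(P_k(x_{k-1})-P_k(x_k)\bigr)+C_k.
$$

Young's inequality gives $\rho_{k+1}\langle q,x_{k+1}-x_k\rangle\ge-\frac38d_{k+1}^2-\theta_{k+1}\|q\|^2$. The second term of (2.1) gives $\theta_{k+1}C_k\le\frac1{15}(d_k^2+\varepsilon_k)$. Using (3.5) at $x_{k+1}$ together with (3.1), we obtain

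$$
\rho_{k+1}\alpha_k(\sigma_k\hat H+\hat F)(x_{k+1})\ge A_{k+1}P_k(x_k)-\theta_{k+1}\gamma_kP_k(x_{k-1})-\tfrac38d_{k+1}^2-\tfrac1{15}(d_k^2+\varepsilon_k). \tag{3.6}
$$

*Second term.* Fix a minimizer $\hat x$ of $\varphi^{(2)}$. Since $f^{(2)}$ is real valued, there is $\hat u\in\partial f^{(2)}(\hat x)$ with $-\hat u\in\partial g^{(2)}(\hat x)$. The two subgradient inequalities yield

$$
\hat F(x)\ge\langle\hat u,x_k-\hat x\rangle+\langle\nabla f^{(2)}(x_k),x-x_k\rangle-\langle\hat u,x-\hat x\rangle=\langle\nabla f^{(2)}(x_k)-\hat u,x-x_k\rangle.
$$

Note that $\|\nabla f^{(2)}(x_k)-\hat u\|\le(1+\|\hat u\|)(1+\|\nabla f^{(2)}(x_k)\|)$. Young's inequality and the third term of (2.1) therefore give

$$
\tau\hat F(x_{k+1})\ge-\tfrac1{40}d_{k+1}^2-e_k',\qquad e_k':=10\alpha_{\max}^2(1+\|\hat u\|)^2(1-\lambda_{k+1})\sqrt{\sigma_k}. \tag{3.7}
$$

The sequence $e_k:=e_k'+\varepsilon_k/15$ is summable, because

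$$
(1-\lambda_{k+1})\sqrt{\sigma_k}\le2\bigl(\sqrt{\sigma_k}-\sqrt{\sigma_{k+1}}\bigr). \tag{3.8}
$$

*Conclusion.* Insert (3.6) and (3.7) in (3.4). Since $\frac12-\frac38-\frac1{40}=\frac1{10}$,

$$
\mathcal L_{k+1}(z)\le\mathcal L_k(z)-\tfrac1{30}d_k^2-\bigl(A_kP_{k-1}-\theta_{k+1}\gamma_kP_k\bigr)(x_{k-1})+e_k.
$$

Finally, at $x_{k-1}$, (3.2) and $F\ge0$ give

$$
A_kP_{k-1}-\theta_{k+1}\gamma_kP_k=w_kH+\bigl(A_k-\theta_{k+1}\gamma_k/\lambda_k\bigr)\frac F{\sigma_{k-1}}\ge w_k(H+\kappa_kF).\qquad∎
$$

### 3.2 Convergence recipe

**Proposition 3.3.** *The sequence $(x_k)$ is bounded. If $\sum_k\gamma_k=\infty$, then assertions (i)–(iii) of Theorem 2.2 hold with $\Gamma_{m,K}:=\sum_{k=m}^K\gamma_k$ in place of $S_{m,K}$.*

*Proof.* Let $\mu_k:=\mu(\kappa_k/2)$, which tends to zero by Lemma 3.1. We consider only indices for which it is finite. By definition of $\mu$,

$$
Q_k+\mu_k\ge\tfrac12\kappa_kF(x_{k-1})\ge0.
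$$

Since $P_{k-1}(x_{k-1})=Q_k+13\kappa_kF(x_{k-1})$, it follows that

$$
-\mu_k\le P_{k-1}(x_{k-1})\le27(Q_k+\mu_k).
$$

Set

$$
V_k:=\min_{z\in\mathcal X_\star}\mathcal L_k(z),\qquad \Delta_k:=\tfrac1{30}d_k^2+w_k(Q_k+\mu_k)\ge0.
$$

Using $A_k\le14w_k$ and $\frac12\operatorname{dist}^2(x_k,\mathcal X_\star)\le\operatorname{dist}^2(x_{k-1},\mathcal X_\star)+d_k^2$, we get

$$
\tfrac12\operatorname{dist}^2(x_k,\mathcal X_\star)-A_k\mu_k\le V_k\le\operatorname{dist}^2(x_{k-1},\mathcal X_\star)+378\Delta_k. \tag{3.9}
$$

Moreover, (3.3) gives

$$
V_{k+1}\le V_k-\Delta_k+w_k\mu_k+e_k. \tag{3.10}
$$

Both $w_k$ and $A_k$ tend to zero, because $\gamma_k\le\alpha_{\max}\sigma_k$.

*Boundedness.* Fix $\eta>0$. For all large $k$, Lemma 3.1 applies to $\kappa_k$, and we have $\mu_k\le c_\eta/2$ and $378w_kc_\eta\le\eta^2$.

For such $k$, suppose that $V_k\ge2\eta^2$. If $\operatorname{dist}(x_{k-1},\mathcal X_\star)\ge\eta$, then $Q_k\ge c_\eta$. Otherwise (3.9) gives $\Delta_k\ge\eta^2/378$. In both cases $\Delta_k\ge w_kc_\eta$, so

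$$
V_k\ge2\eta^2\quad\Longrightarrow\quad V_{k+1}\le V_k-\tfrac12c_\eta w_k+e_k. \tag{3.11}
$$

If instead $V_k<2\eta^2$, then (3.10) gives $V_{k+1}\le3\eta^2+e_k$. Consequently, for all large $m$ and all $k\ge m$,

$$
V_k\le\max\{V_m,3\eta^2\}+\textstyle\sum_{i\ge m}e_i. \tag{3.12}
$$

By (3.9) and boundedness of $\mathcal X_\star$, the iterates are bounded.

*Assertion (i).* If $\sum_k\gamma_k=\infty$, then $\sum_kw_k=\infty$. As $V_k$ is bounded below, (3.11) forces $V_m<2\eta^2$ for infinitely many $m$. Then (3.12) gives $\limsup V_k\le3\eta^2$. Since $\eta$ is arbitrary, (3.9) shows that $V_k\to0$ and $\operatorname{dist}(x_k,\mathcal X_\star)\to0$. Hence also $W_k\to0$.

*Assertion (ii).* Minimizing (3.3) over $z$ and summing gives

$$
\sum_{k=m}^Kw_kQ_k\le t_m:=2\sup_{k\ge m}|V_k|+\sum_{k\ge m}e_k,
$$

and $t_m\to0$. Since $\kappa_k\ge\kappa_m$, Jensen's inequality and (3.2) yield $(H+\kappa_mF)(\bar x_{m,K})\le6t_m/\Gamma_{m,K}$. Using $F\ge0$ and $H+\frac12\kappa_mF\ge-\mu_m$, we conclude that

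$$
H(\bar x_{m,K})\le\frac{6t_m}{\Gamma_{m,K}},\qquad F(\bar x_{m,K})\le28\sigma_{m-1}\Bigl(\frac{6t_m}{\Gamma_{m,K}}+\mu_m\Bigr).
$$

*Assertion (iii).* Since $w_k\le\frac73\alpha_{\max}\sigma_{k-1}$, the hypothesis makes $w_k\mu_k$ summable. By (3.3), $\mathcal L_{k+1}(z)\le\mathcal L_k(z)+w_k\mu_k+e_k$, so the lower bounded sequence $\mathcal L_k(z)$ converges. As $W_k\to0$, the distance $\|x_k-z\|$ converges for every $z\in\mathcal X_\star$. Choosing $z$ to be a cluster point completes the proof. ∎

## 4 Hard instances

The idea is to hide the lower level minimizers in a plane $\{t=\bar t\}$ that the method never hits. While they remain hidden, we can keep shrinking their $(u,v)$-section without changing any past answer. This is a resisting oracle in the sense of Nemirovski and Yudin [15], smoothed by infimal convolution as in Guzmán and Nemirovski [8].

Let $\Omega$ be either $[0,1]\times[-1,0]$ or $[0,\infty)\times[-1,0]$, and let $T:=\Omega\cap\{v=0\}$. A closed convex set $D$ is *admissible* if $T\subseteq D\subseteq\Omega$. A *play* is a finite or infinite sequence $D_1\supseteq D_2\supseteq\cdots$ of admissible sets.

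### 4.1 Shrinking the set of minimizers

Consider an infinite play, closed intervals $[0,1]=I_0\supseteq I_1\supseteq\cdots$, and numbers $\delta_0=1$, $0<\delta_{j+1}\le\delta_j/2$. With $D_0:=\Omega$, define

$$
Y_j:=D_j\times I_j,\qquad \omega_j:=\max_{i\le j}\delta_i\operatorname{dist}(\cdot,Y_i),\qquad\omega_\infty:=\sup_j\omega_j.
$$

For $j\le\infty$, let $\psi_j$ be the Moreau envelope of $\frac12\omega_j^2$. Each $\omega_j$ is nonnegative, convex and 1-Lipschitz. Therefore $\psi_j\in\mathcal F$, with zero set $Y_j$ for finite $j$ and $\bigcap_iY_i$ for $j=\infty$.

**Lemma 4.1.** *If $\psi_j(x)\ge16\delta_{j+1}^2$, then $\psi_i(x)=\psi_j(x)$ and $\nabla\psi_i(x)=\nabla\psi_j(x)$ for all $j\le i\le\infty$.*

*Proof.* Every point of $Y_0$ lies within distance $2$ of every $Y_i$. Thus, for finite $i>j$,

$$
\delta_i\operatorname{dist}(\cdot,Y_i)\le\delta_{j+1}\bigl(\operatorname{dist}(\cdot,Y_j)+2\bigr)\le\tfrac12\omega_j+2\delta_{j+1}.
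$$

It follows that $\omega_i=\omega_j$ on $\{\omega_j\ge4\delta_{j+1}\}$ for all $j\le i\le\infty$.

Let $y=\operatorname{prox}_{\omega_j^2/2}(x)$. Then $x-y\in\omega_j(y)\partial\omega_j(y)$, so $\|x-y\|\le\omega_j(y)$ and $\psi_j(x)\le\omega_j(y)^2$. The hypothesis now implies $\omega_i(y)=\omega_j(y)$. Since $\omega_i\ge\omega_j$ everywhere, $y$ also attains the minimum defining $\psi_i(x)$. The values therefore agree, and both gradients equal $x-y$. ∎

### 4.2 Reduction to nested sets

**Proposition 4.2.** *Fix a method and $\eta>0$. One can assign to each finite play $(D_1,\dots,D_k)$ a random vector $\hat z_k$ with the following property. For every infinite play there are $f^{(2)}\in\mathcal F$ and $\bar t\in[0,1]$ such that*

$$
\operatorname{argmin}f^{(2)}=\Bigl(\bigcap_kD_k\Bigr)\times\{\bar t\},
$$

*and the outputs of the method on $f^{(2)}$ satisfy $\mathbb P(z_k=\hat z_k\text{ for all }k)\ge1-\eta$.*

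*Proof.* All runs below use the same seed. Answers depend continuously on queries, so all quantities are measurable.

Set $\delta_1=\frac12$. At stage $k\ge1$, the intervals $I_0,\dots,I_{k-1}$ and the numbers $\delta_0,\dots,\delta_k$ have been chosen. Let $(x,\alpha,\sigma)$ be the random $k$th query of the method run on $\psi_{k-1}$, and put $y^0:=\operatorname{prox}_{\alpha\sigma f^{(1)}}(x)$.

Take sufficiently many disjoint closed subintervals of $I_{k-1}$ of equal positive length, at most half that of $I_{k-1}$. One of them contains the third coordinate of $y^0$ with probability at most $\eta2^{-k-1}$. Call it $I_k$. Together with $D_k$, this defines $\psi_k$.

The point returned for this query on $\psi_k$ is the unique solution $y$ of

$$
y+\alpha\sigma\nabla f^{(1)}(y)+\alpha\nabla\psi_k(y)=x. \tag{4.1}
$$

If $\psi_k(y)=0$, then $\nabla\psi_k(y)=0$, so $y^0=y\in Y_k$. Hence $\mathbb P(\psi_k(y)=0)\le\eta2^{-k-1}$. By continuity of probability, we can choose $\delta_{k+1}\in(0,\delta_k/2]$ so that the event

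$$
\mathcal E_k:=\{\psi_k(y)<16\delta_{k+1}^2\}
$$

has probability at most $\eta2^{-k}$.

Let $\hat z_k$ be the $k$th output of the method run on $\psi_k$. The choices of $I_k$ and $\delta_{k+1}$ are deterministic, and we make them by a fixed rule. Thus $\hat z_k$ depends only on the seed and on $D_1,\dots,D_k$.

Outside $\mathcal E_k$, Lemma 4.1 and (4.1) show that all $\psi_i$ with $k\le i\le\infty$ give the same answer to the query considered at stage $k$. By induction on $k$, outside $\bigcup_j\mathcal E_j$ the runs on these functions share their first $k$ answers. Take $f^{(2)}=\psi_\infty$ and $\{\bar t\}=\bigcap_kI_k$. ∎

## 5 Conclusions

A nonempty bounded solution set suffices for an explicit proximal gradient method to approach the solutions of a convex simple bilevel problem. In dimension three, no first-order or proximal method can dispense with boundedness, guarantee a limit, or guarantee a rate for the distance. We have not addressed impossibility in dimension two, acceleration of Algorithm I, or its numerical performance.

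## A Appendix

### Proof of Theorem 2.2

By Proposition 3.3, the iterates are bounded. It suffices to find $c>0$ such that

$$
\textstyle\sum_k[cs_k-\gamma_k]_+<\infty. \tag{A.1}
$$

Indeed, (A.1) gives $\sum_k\gamma_k=\infty$ and $\Gamma_{m,K}\ge cS_{m,K}-o(1)$ as $m\to\infty$, uniformly in $K$. All assertions then follow from Proposition 3.3.

By boundedness, there are $L,G>0$ with $\|y_k\|\le Ld_k^\nu$ whenever $d_k>0$, and $1+\|\nabla f^{(2)}(x_k)\|\le G$ for all $k$. If $C_k>0$, then $d_k>0$, and monotonicity of subgradients gives

$$
C_k\le\alpha_k^2\|y_k\|^2\le\alpha_k^2L^2(d_k^2+\varepsilon_k)^\nu.
$$

So the second term of (2.1) is always at least $\varepsilon_k^{(1-\nu)/2}/(\sqrt{10}L)$. The third is at least $\alpha_{\max}/\sqrt{J_k}$, where $J_k:=G^2(1-\lambda_{k+1})/\sqrt{\sigma_k}$.

Choose $0<c\le1/(\sqrt{10}L)$ with $c\,\varepsilon_0^{(1-\nu)/2}\le\alpha_{\max}$. The sequence $b_k:=cs_k$ is nonincreasing and satisfies $b_k\le\alpha_{\max}\sigma_k$. Multiplying (2.1) by $\sigma_{k+1}$ yields

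$$
\gamma_{k+1}\ge\min\Bigl\{\gamma_k\sqrt{5\lambda_k/4},\ \ b_{k+1}/\sqrt{\max\{1,J_k\}}\Bigr\}. \tag{A.2}
$$

Let $\ell_k:=[\log(b_k/\gamma_k)]_+$ and $a:=\frac12\log\frac54$. Suppose that $\ell_{k+1}>0$.

- If the first term attains the minimum in (A.2), then $\ell_{k+1}\le\ell_k-a+\frac12\log(1/\lambda_k)$.
- If the second does, then $J_k>1$ and $\ell_{k+1}\le\frac12\log J_k\le J_k-a$.

Therefore, for every $k$,

$$
b_{k+1}\ell_{k+1}+a\,b_{k+1}\mathbf 1_{\{\ell_{k+1}>0\}}\le b_k\ell_k+\alpha_{\max}\sigma_k\bigl(\tfrac12\log(1/\lambda_k)+J_k\bigr).
$$

The last term is summable, by (3.8) and the inequality $\sigma_k\log(1/\lambda_k)\le\sigma_{k-1}-\sigma_k$ for $k\ge1$. Telescoping shows that the sum of $b_k$ over the indices with $\gamma_k<b_k$ is finite. This proves (A.1). ∎

### Proof of Theorem 2.4

We treat the three cases together. The adversary waits until the outputs reach a target and then moves the target, a device familiar from identification in the limit [7]. Nesting this device drives the success probability down.

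*Step 1: reduction to plays.* Use the unbounded $\Omega$ in case (ii) and the bounded one otherwise. Call $v$ the *height*. Since $f^{(1)}$ increases strictly with height on $\Omega$, the solution set in Proposition 4.2 is the lowest face of $\bigcap_kD_k$, times $\{\bar t\}$.

Suppose the assertion is false. Then the stated event has probability at least $p$ on every instance whose solution set has the stated shape. Apply Proposition 4.2 with $\eta=p/2$, and let $\zeta_k$ be the $(u,v)$-component of $\hat z_k$.

Consider any infinite play whose intersection has a lowest face of the stated shape, at height $s$. The following event $\mathcal S$ then has probability at least $p/2$:

- in case (i), $\zeta_k$ converges to a point of the lowest face;
- in case (ii), $v(\zeta_k)\to s$;
- in case (iii), $|v(\zeta_k)-s|=O(r_k)$.

For the last two cases we used $|v(z)-s|\le\operatorname{dist}(z,\mathcal X_\star)$ and, since $s+2\ge1$,

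$$
\bigl|[v(z)+2]_+-(s+2)\bigr|\le2|\varphi^{(1)}(z)-\varphi_\star|.
$$

*Step 2: the inductive statement.* A *rectangle* is a compact axis-parallel rectangle with nonempty interior. For a rectangle $R$, let $Z(R):=R$ in case (i), and let $Z(R):=R+(\mathbb R\times\{0\})$ otherwise. Write $R\prec B$ if $\sup_Rv<\inf_Bv$. For $m\ge0$, consider the following statement.

> $\Pi(m)$: Suppose that a finite play ends with $D$, that $B\subseteq D$ is admissible, and that $R\subseteq D$ is a rectangle with $R\prec B$. Then the play can be extended by finitely many sets containing $B$ so that $\mathbb P(\zeta_k\in Z(R))\ge m$ at its final index $k$.

The statement $\Pi(0)$ is trivial. The statement $\Pi(m)$ is false for $m>1$, as one sees with $D=\Omega$ and $B=T$. We reach a contradiction by proving that $\Pi(m)$ implies $\Pi(m+p/4)$.

*Step 3: smaller targets.* Assume $\Pi(m)$, and fix a finite play and sets $D,B,R$ as above. Choose $S\subset\operatorname{int}R$ to be a nondegenerate compact horizontal segment in case (i), and a single point $\{a\}$ otherwise. Let $s$ be its height. Take $\xi>0$ such that $R$ contains the $2\xi$-neighborhood of $S$. Define points $a_j$, $j\ge1$, as follows:

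- in case (i), $a_j$ runs periodically through $N>4/p$ distinct points of $S$;
- in case (ii), $a_j=a+(j,-\xi)$;
- in case (iii), $a_j=a$.

Set

$$
R_j:=a_j+\xi4^{-j}\bigl([0,1]\times[-2,-1]\bigr)\quad(j\ge1),\qquad B_j:=\overline{\operatorname{conv}}\Bigl(B\cup S\cup\bigcup_{i>j}R_i\Bigr)\quad(j\ge0).
$$

In cases (i) and (iii), $R_j\subseteq R$. In case (ii), $R_j\subseteq R+(j,0)\subseteq D$, because the closed convex set $D$ contains the half-line $T$. Thus each $B_j$ is admissible and contained in $D$, and

$$
R_j\cup B_j\subseteq B_{j-1},\qquad R_j\prec B_j,\qquad Z(R_j)\subseteq Z(R).
$$

We claim that the lowest face of $\bigcap_jB_j$ has height $s$ and the required shape.

In cases (i) and (iii), $B_j$ lies within distance $\xi4^{-j}$ of the compact set $\operatorname{conv}(B\cup S)$. The intersection therefore equals this set, whose lowest face is $S$.

In case (ii), every set generating $B_j$, $j\ge1$, lies in the half-plane $\{v+u/j\ge s\}$. The intersection therefore lies in $\{u\ge0,\ v\ge s\}$. It also contains $a+(\mathbb R_+\times\{0\})$, so its lowest face is a half-line at height $s$.

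*Step 4: an infinite play.* Append $B_0$ to the given play. Round $j=1,2,\dots$ starts from a play ending with $B_{j-1}$ and proceeds as follows.

1. In case (iii), repeat $B_{j-1}$ until an index is reached from which on $r_k\le8^{-j}$.
2. Apply $\Pi(m)$ with $(D,B,R)$ replaced by $(B_{j-1},B_j,R_j)$. This gives an index $k_j$ with
$$\mathbb P\bigl(\zeta_{k_j}\in Z(R_j)\bigr)\ge m. \tag{A.3}$$
3. Append $B_j$.

All sets of the resulting play contain $B$, and their intersection is $\bigcap_jB_j$. By Steps 1 and 3, $\mathbb P(\mathcal S)\ge p/2$ for this play.

*Step 5: the gain in probability.* On $\mathcal S$, we have $\zeta_k\in Z(R)$ for all large $k$, because $S\subset\operatorname{int}R$. We now check that $\zeta_{k_j}$ eventually avoids $Z(R_j)$.

- In case (ii), heights in $Z(R_j)$ are at most $s-\xi$. So on $\mathcal S$, $\zeta_{k_j}\notin Z(R_j)$ for large $j$.
- In case (iii), those heights are at most $s-\xi4^{-j}$, whereas $|v(\zeta_{k_j})-s|=O(8^{-j})$ on $\mathcal S$. The same conclusion follows.
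- In case (i), one of the $N$ points, say $a'$, is the limit of $(\zeta_k)$ with probability at most $1/N<p/4$. Remove that event from $\mathcal S$, and keep only the indices $j$ with $a_j=a'$. These rectangles shrink to $a'$, so $\zeta_{k_j}\notin Z(R_j)$ for all large such $j$.

In each case there is an event of probability greater than $p/4$ on which $\zeta_{k_j}\in Z(R)\setminus Z(R_j)$ for all large $j$ in a fixed infinite set. By Fatou's lemma, some $j$ satisfies

$$
\mathbb P\bigl(\zeta_{k_j}\in Z(R)\setminus Z(R_j)\bigr)\ge p/4.
$$

Adding (A.3) gives $\mathbb P(\zeta_{k_j}\in Z(R))\ge m+p/4$. The vector $\zeta_{k_j}$ depends on the play only through its first $k_j$ sets, so truncating the play there proves $\Pi(m+p/4)$. ∎
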